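# Sharp logarithmic stability for the Schrödinger inverse problem in a slab, from two arbitrarily small boundary patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro and Marinov proved log-log stability for recovering a compactly supported potential in a three-dimensional slab from data on two large boundary sets. We determine the exact modulus of continuity of this problem. In every dimension $n\ge3$, under an a priori $H^s$ bound, it is $|\log\varepsilon|^{-(s-t)}$ in $H^t$ and $|\log\varepsilon|^{-(s-n/2)}$ in $L^\infty$. The potentials may reach both faces, and the Dirichlet and Neumann patches may be arbitrarily small and disjoint. The matching lower bounds hold for real potentials.

## 1. Introduction

### 1.1 Setting

Let $n=d+1\ge3$, write $x=(x',x_n)$, and put
$$\Sigma=\mathbb R^d\times(0,\pi),\qquad \Sigma_r=\{x\in\Sigma:|x'|<r\}.$$
Other thicknesses reduce to this one by scaling. Fix $k\ge0$ and

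- a compact set $Q\subset\overline\Sigma$ such that $\overline\Sigma\setminus Q$ is connected;
- bounded relatively open sets $\Gamma^D,\Gamma^N\subset\partial\Sigma$, neither of which is contained in $Q$.

Choose $R$ so that $Q$ and the closures of both patches lie in $\{|x'|<R\}$, and put $D=\Sigma_{R+3}$. We write $\|\cdot\|_t$ for the norm of $H^t(\Sigma)$, with $H^{-1}(\Sigma)=H^1_0(\Sigma)^*$. The dot product on $\mathbb C^d$ is bilinear.

Suppose that, for large $|x'|$, a function $u$ solves $(\Delta+k^2)u=0$ and vanishes on $\partial\Sigma$. Write $u=\sum_{m\ge1}u_m(x')\sin mx_n$ there. We call $u$ *outgoing* if $u_m$ satisfies the Sommerfeld condition for $m<k$, tends to zero for $m>k$, and is $O(|x'|^{2-d})$ for $m=k$. Green's formula for two outgoing functions has no contribution from infinity: for each $m$, the integral $\int_{|x'|=r}(u_m\partial_rv_m-v_m\partial_ru_m)$ is constant for large $r$ and tends to zero.

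A potential $q\in L^\infty(\Sigma;\mathbb C)$ supported in $Q$ is *admissible* if, for each $F\in L^2(\Sigma)$ with bounded support, the problem
$$(-\Delta-k^2+q)v=F,\qquad v|_{\partial\Sigma}=0$$
has a unique outgoing solution $v=\mathcal R_qF\in H^2_{\rm loc}(\overline\Sigma)$. See [KLU] for this direct problem. Each compactly supported $g\in H^{3/2}(\partial\Sigma)$ is then the trace of a unique outgoing solution $P_qg$ of the homogeneous equation. Put $\Lambda_qg=\partial_\nu P_qg$.

Let $\mathcal A_M$ be the set of admissible $q$ with
$$\|q\|_{L^\infty}\le M,\qquad \|\mathcal R_q\|_{L^2(D)\to L^2(D)}\le M .$$
A uniform bound for $\mathcal R_q$ is also used in [CM]. We make it an explicit part of the a priori information.

Fix any integer $K\ge2$ and measure the data by
$$\varepsilon=\sup\Big\{\Big|\int_{\partial\Sigma}h\,(\Lambda_{q_1}-\Lambda_{q_2})g\Big|:\ g\in C_c^\infty(\Gamma^D),\ h\in C_c^\infty(\Gamma^N),\ \|g\|_{H^K},\|h\|_{H^K}\le1\Big\}.$$
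Put $\omega(\varepsilon)=1/\log(2+1/\varepsilon)$ and $\omega(0)=0$.

### 1.2 Previous results

Li and Uhlmann [LU] proved uniqueness when $Q=\{|x'|\le R_0\}\times[0,\pi]$ and each patch is a neighbourhood of a whole end face of $Q$. Krupchyk, Lassas and Uhlmann [KLU] extended this to magnetic potentials. Related uniqueness results for planar waveguides are in [AGL].

In the Li–Uhlmann geometry, for $n=3$ and potentials bounded in $H^s$ with $s>3/2$, Caro and Marinov [CM] proved
$$\|q_1-q_2\|_{L^\infty}\le C\big(\log|\log\varepsilon_*|\big)^{-\theta\frac{s-3/2}{s+1}}$$
for small $\varepsilon_*$. Here $\theta<1/5$ for patches on the same face and $\theta<1/10$ for opposite faces. The number $\varepsilon_*$ is the norm of $\Lambda_{q_1}-\Lambda_{q_2}$ as a map into $H^{-3/2}(\Gamma^N)$, with input norm $\|P_0g\|_{L^2(\Omega)}$ for a fixed bounded domain $\Omega\supset Q\cap\Sigma$. Thus $\varepsilon\le C\varepsilon_*$.

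Zheng, Duan and Jing [ZDJ] recently proved single-logarithmic stability from arbitrary patches, in a parabolic framework that also allows a drift. Their coefficients are real, satisfy a coercivity condition, and vanish in a fixed neighbourhood of $\partial\Sigma$. Their exponent is smaller than $1/(8n^3)$. For supports meeting the faces they obtain no rate, and they leave that case as a question.

On bounded domains with full data, Alessandrini's argument [A] gives the $H^{-1}$ exponent $2/(n+2)$ for bounded potentials. Novikov [N] obtained the $L^\infty$ exponent $m-n$ for compactly supported $W^{m,1}$ potentials. Mandache's real examples [M] exclude exponents above $m(2n-1)/n$ in that estimate. Heck and Wang [HW] proved logarithmic stability when the inaccessible boundary lies in one hyperplane or sphere.

### 1.3 New results

**Theorem 1 (stability).** *Let $q_1,q_2\in\mathcal A_M$ and $f=q_1-q_2\neq0$. Then*
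$$\|f\|_0\le C\exp\Big(C\frac{\|f\|_0}{\|f\|_{-1}}\Big)\,\varepsilon. \tag{1}$$
*If also $\|f\|_s\le M$ for some $s\ge0$, then*
$$\|f\|_t\le C\,\omega(\varepsilon)^{s-t}\qquad(-1\le t<s), \tag{2}$$
$$\|f\|_{L^\infty}\le C\,\omega(\varepsilon)^{s-n/2}\qquad(\text{if }s>n/2). \tag{3}$$
*The constants depend only on the geometry and on $n,k,M,K,s,t$.*

In particular, $\|q_1-q_2\|_{-1}\le C\omega(\varepsilon)$ with no smoothness assumption.

**Theorem 2 (sharpness).** *Suppose that $Q$ has an interior point and $0\in\mathcal A_{M/2}$. Fix $s\ge0$. Let $(Y,\alpha)$ be either $(H^t(\Sigma),s-t)$ with $-1\le t<s$, or $(L^\infty(\Sigma),s-n/2)$ with $s>n/2$. There is $c>0$ such that, for every small $\delta>0$, there are real $q_1,q_2\in\mathcal A_M$, supported in a fixed ball in the interior of $Q$, with*
$$\|q_j\|_{H^s(\mathbb R^n)}\le M/2,\qquad \varepsilon\le\delta,\qquad \|q_1-q_2\|_Y\ge c\,|\log\delta|^{-\alpha}.$$
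*In the geometry of* [CM] *the same holds with $\varepsilon_*$ in place of $\varepsilon$.*

So the exact modulus for both problems of [CM] is $|\log\varepsilon_*|^{-(s-3/2)}$. For scalar potentials, Theorem 1 also supplies the missing rate for supports that meet the faces. It includes the geometry of [ZDJ]: take $Q$ to be a cylinder disjoint from $\partial\Sigma$, so that the patches are arbitrary. We do not treat a patch contained entirely in $Q$.

The main step is an estimate for products of solutions. For $V\in L^\infty(D)$ let
$$\mathcal S(V)=\{u\in H^2(D):\ (-\Delta+V)u=0,\ \ u=0\text{ on }\partial D\cap\partial\Sigma\}.$$

**Theorem 3.** *Let $\|V_1\|_{L^\infty},\|V_2\|_{L^\infty}\le M'$, and let $f\in L^2(\Sigma)$ vanish outside $\Sigma_R$. Suppose that*
$$\Big|\int fu_1u_2\Big|\le\beta\,\|u_1\|_{L^2(D)}\|u_2\|_{L^2(D)}\qquad\text{for all }u_j\in\mathcal S(V_j). \tag{4}$$
*Then, with $C=C(n,R,M')$,*
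$$\|f\|_{-1}\le Ce^{C\tau}\beta+C\tau^{-1}\|f\|_0\qquad\text{for all }\tau\ge1. \tag{5}$$

It also gives the sharp modulus on bounded domains. We have not found this in the literature even for full data.

**Corollary 4.** *Let $\Omega\subset\Sigma$ be a bounded Lipschitz domain, and let $\Gamma_0=\partial\Omega\cap\partial\Sigma$, which may be empty. Let $\|q_j\|_{L^\infty(\Omega)}\le M$, with $0$ not a Dirichlet eigenvalue of $-\Delta+q_j$. Let $\varepsilon$ be the norm of the bilinear form of $\Lambda_{q_1}-\Lambda_{q_2}$ on $\{g\in H^{1/2}(\partial\Omega):g|_{\Gamma_0}=0\}$. Then the conclusions of Theorem 1 hold with norms over $\Omega$, and the exponents in (2) and (3) are optimal for real potentials.*

**Method and credit.** We use complex geometrical optics solutions [SU], a Dirichlet version of Hähner's periodic Green operator [H], and odd reflection as in [I, LU]. Moving the data by two applications of unique continuation is a known device; compare [AK, RS, ZDJ].

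The usual argument estimates one Fourier coefficient at a time. For bounded potentials it needs a parameter $\tau\sim\lambda^{n/2}$ to reach frequency $\lambda$; see for example [LST]. We instead estimate a whole family of products in Hilbert–Schmidt norm, so that $\tau\sim\lambda$ suffices. The reflected terms are kept, and are separated by a discrete Poincaré inequality.

## 2. From the patches to products of solutions

**Proposition 5.** *If $q_1,q_2\in\mathcal A_M$ and $f=q_1-q_2$, then (4) holds with $V_j=q_j-k^2$ and $\beta=C\varepsilon^{\vartheta}\|f\|_0^{1-\vartheta}$, for a fixed $\vartheta\in(0,1)$.*

Shrinking the patches decreases $\varepsilon$. We may therefore assume that they are discs whose closures are disjoint from $Q$. Put
$$U=D\setminus Q,\qquad U'=\{x\in\Sigma:R+1<|x'|<R+2\}.$$
For either disc $\Gamma$ define
$$[w]_\Gamma=\sup\Big\{\Big|\int_\Gamma h\,\partial_\nu w\Big|:h\in C_c^\infty(\Gamma),\ \|h\|_{H^K}\le1\Big\}.$$

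**Lemma 6.** *There are $C$ and $\theta\in(0,1)$ such that, if $w\in H^2(D)$ vanishes on $\partial D\cap\partial\Sigma$ and $(\Delta+k^2)w=0$ in $U$, then*
$$\|w\|_{L^2(U')}\le C[w]_\Gamma^\theta\,\|w\|_{L^2(U)}^{1-\theta}.$$

*Proof.* We use two standard facts about solutions of $(\Delta+k^2)w=0$; see [ARRV].

- If $\|w\|_{H^1}\le E$ in a half-ball, and on its flat part $w=0$ and $\|\partial_\nu w\|_{L^2}\le\eta\le E$, then $\|w\|_{L^2}\le C\eta^{\theta_1}E^{1-\theta_1}$ on a fixed interior ball.
- For solutions in $B_{4r}$, one has $\|w\|_{L^2(B_{2r})}\le C\|w\|_{L^2(B_r)}^{\theta_2}\|w\|_{L^2(B_{4r})}^{1-\theta_2}$.

Normalize $\|w\|_{L^2(U)}=1$. The set $U^+=(\{|x'|<R+3\}\times[0,\pi])\setminus Q$ is path connected, because paths in $\overline\Sigma\setminus Q$ can be retracted radially into it. The odd $2\pi$-periodic extension of $w$ solves the equation in a fixed open neighbourhood of $U^+$ in $\mathbb R^n$. Each of its derivatives is therefore bounded by a constant on each compact subset of $U^+$.

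Take a real $\chi\in C_c^\infty(\Gamma)$ equal to $1$ on a small disc $\Gamma'$. Testing with $h=\chi^2\overline{\partial_\nu w}$ gives $\|\partial_\nu w\|^2_{L^2(\Gamma')}\le C[w]_\Gamma$. The first fact then bounds $w$ on a ball in $U$ by a fixed power of $[w]_\Gamma$. The second propagates this bound to the compact set $\overline{U'}\subset U^+$, along finitely many chains of balls centred in $U^+$. Since $[w]_\Gamma\le C$, we may use the smallest of the resulting exponents. ∎

*Proof of Proposition 5.* Write $P_j,\mathcal R_j$ for $P_{q_j},\mathcal R_{q_j}$. Let $g\in C_c^\infty(\Gamma^D)$ and $F\in L^2(U')$, with $\|g\|_{H^K}\le1$ and $\|F\|_0\le1$.

Both $P_2g$ and $\mathcal R_2F$ are bounded in $L^2(D)$. In a fixed neighbourhood of $Q$ they solve the homogeneous equation with zero boundary values. By odd reflection and interior estimates, they are bounded in $L^\infty(Q)$. Hence
$$w=P_2g-P_1g=\mathcal R_1(fP_2g),\qquad z=\mathcal R_2F-\mathcal R_1F=\mathcal R_1(f\mathcal R_2F)$$
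have $L^2(D)$ norms at most $C\|f\|_0$. Both satisfy the hypotheses of Lemma 6.

Since $[w]_{\Gamma^N}\le\varepsilon$, we have $\|w\|_{L^2(U')}\le C\varepsilon^\theta\|f\|_0^{1-\theta}$. Green's formula gives
$$\int Fw=-\int_{\partial\Sigma}g\,\partial_\nu z.$$
Taking the supremum over $g$ yields $[z]_{\Gamma^D}\le C\varepsilon^\theta\|f\|_0^{1-\theta}$. A second application of Lemma 6 gives
$$\|\mathcal R_2-\mathcal R_1\|_{L^2(U')\to L^2(U')}\le C\varepsilon^{\theta^2}\|f\|_0^{1-\theta^2}. \tag{6}$$

Now let $u_j\in\mathcal S(V_j)$. Take a smooth $\chi(x')$ equal to $1$ for $|x'|\le R+1$ and supported in $|x'|<R+2$. Then $F_j=[-\Delta,\chi]u_j\in L^2(U')$, and $\|F_j\|_0\le C\|u_j\|_{L^2(D)}$ by Caccioppoli's inequality. Uniqueness gives $\chi u_j=\mathcal R_jF_j$. By Green's formula $\mathcal R_1$ is symmetric for the bilinear pairing, so
$$\int fu_1u_2=\int F_1\,\mathcal R_1(f\mathcal R_2F_2)=\int F_1\,(\mathcal R_2-\mathcal R_1)F_2 .$$
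The claim follows from (6). ∎

## 3. Proof of Theorem 3

Since $\|f\|_{-1}\le\|f\|_0$, we may assume that $\tau$ is larger than a fixed constant.

### 3.1 A family of solutions

For integers $m\ge1$ let
$$X^m=\{\rho\in\mathbb C^d:\rho\cdot\rho=m^2\}.$$
These are disjoint smooth complex hypersurfaces. Let $X$ be their union, and let $\sigma$ be $(2d-2)$-dimensional Hausdorff measure on $X$. For $\rho\in X^m$, the function
$$h_\rho(x)=e^{\rho\cdot x'}\sin mx_n$$
is harmonic and vanishes on $\partial\Sigma$.

Every unit ball $B\subset\mathbb C^d$ satisfies
$$\sigma(X^m\cap B)\le C_d. \tag{7}$$
Indeed, where $\rho_j$ is a coordinate of largest modulus, $X^m$ is an at most two-valued graph over the other coordinates, with $|\partial\rho_j/\partial\rho_i|=|\rho_i/\rho_j|\le1$.

For $A\in\mathbb R^d$ put $X_A=\{\rho\in X:|\operatorname{Re}\rho-A|\le2\}$. For $\rho\in X_A$ put $e_\rho=e^{-A\cdot x'}h_\rho$, so that $|e_\rho|\le C$ on $D$.

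**Lemma 7.** *Let $\|V\|_{L^\infty}\le M'$ and let $|A|$ be large. Then $\sigma(X_A)\le C|A|^{d-1}$. For $\rho\in X_A$ there are functions $w_\rho=e_\rho+r_\rho$ such that $e^{A\cdot x'}w_\rho\in\mathcal S(V)$, $\|w_\rho\|_{L^2(D)}\le C$, and*
$$\int_{X_A}\Big|\int_Dg\,r_\rho\Big|^2d\sigma(\rho)\le C|A|^{-2}\|g\|^2_{L^2(D)}\qquad(g\in L^2(D)), \tag{8}$$
$$\int_{X_A}|w_\rho(x)|^2\,d\sigma(\rho)\le C|A|^{d-1}\qquad(x\in\Sigma_R). \tag{9}$$

*Proof. Volume.* If $\rho=\alpha+i\eta\in X_A\cap X^m$, then $|\eta|^2+m^2=|\alpha|^2$ and $\alpha\cdot\eta=0$. In particular $|A\cdot\eta|\le2(|A|+2)$. So $(\eta,m)$ lies within a bounded distance of the $(d-1)$-dimensional sphere
$$\{p\in\mathbb R^{d+1}:|p|=|A|,\ p\perp(A,0)\}.$$
That neighbourhood is covered by $C|A|^{d-1}$ unit balls. By (7), each contributes bounded measure.

*Almost orthogonality.* For $c\in L^2(X_A)$ put $Ec=\int c(\rho)e_\rho\,d\sigma$. Choose $0\le\phi\in C_c^\infty(\mathbb R^d)$ equal to $1$ for $|x'|\le R+3$. The integral $\int_\Sigma\phi\, e_\rho\overline{e_{\tilde\rho}}$ vanishes unless $\rho$ and $\tilde\rho$ lie in the same $X^m$. In that case integration by parts bounds it by $C(1+|\operatorname{Im}(\rho-\tilde\rho)|)^{-d-1}$. Schur's test with (7), and Cauchy–Schwarz, give respectively
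$$\|Ec\|_{L^2(D)}\le C\|c\|,\qquad \|Ec\|_{L^\infty(D)}\le C|A|^{(d-1)/2}\|c\|. \tag{10}$$

*Construction.* Let
$$L_A=e^{-A\cdot x'}(-\Delta)e^{A\cdot x'}=-\Delta-2A\cdot\nabla_{x'}-|A|^2.$$
Rotate so that $A=(|A|,0,\dots,0)$, and put $T=R+3$. The functions
$$e^{i\kappa\cdot x'}\sin mx_n,\qquad \kappa\in\tfrac\pi T\big(\mathbb Z^d+(\tfrac12,0,\dots,0)\big),\quad m\ge1,$$
form an orthogonal basis of $L^2((-T,T)^d\times(0,\pi))$. On them $L_A$ acts by $|\kappa|^2+m^2-|A|^2-2i|A|\kappa_1$, which has modulus at least $\pi|A|/T$.

Extend by zero, divide by this symbol, and restrict to $D$. This defines a right inverse $G:L^2(D)\to H^2(D)$ of $L_A$. Its values vanish on $x_n=0$ and $x_n=\pi$, and $\|G\|_{L^2\to L^2}\le C/|A|$.

For large $|A|$, the operator $S=(I+GV)^{-1}$ exists on $L^2(D)$ and $\|S-I\|\le C/|A|$. Put $w_\rho=Se_\rho$. Since $L_Ae_\rho=0$, we have $(L_A+V)w_\rho=0$. By (10), $\|(S-I)E\|_{L^2\to L^2}\le C/|A|$, and (8) is the dual statement.

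*Pointwise bound.* For bounded $v$, the function $r=(S-I)v=-GVSv$ solves $(L_A+V)r=-Vv$. Reflect $r,v$ oddly and $V$ evenly across both faces. The equation persists because $A$ is horizontal.

For $x\in\Sigma_R$, rescale $B(x,1/|A|)$ to the unit ball and divide the equation by $|A|^2$. The coefficients are then uniformly bounded, so interior elliptic estimates give
$$|r(x)|\le C|A|^{n/2}\|r\|_{L^2(D)}+C|A|^{-2}\|v\|_{L^\infty(D)}.$$
Since $n/2-1=(d-1)/2$, we obtain
$$\|Sv\|_{L^\infty(\Sigma_R)}\le C|A|^{(d-1)/2}\|v\|_{L^2(D)}+C\|v\|_{L^\infty(D)}.$$
In particular, $\rho\mapsto w_\rho$ is continuous into $C(\overline{\Sigma_R})$. Taking $v=Ec$ and using (10) gives
$$\Big|\int c(\rho)w_\rho(x)\,d\sigma\Big|\le C|A|^{(d-1)/2}\|c\|.$$
This is (9), by duality. ∎

### 3.2 A Hilbert–Schmidt estimate

Put $\mathcal B(\rho,\rho')=\int fh_\rho h_{\rho'}$. Apply Lemma 7 to $(V_1,A)$ and to $(V_2,-A)$, marking the second family with primes. For $\rho\in X_A$ and $\rho'\in X_{-A}$,
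$$\mathcal B(\rho,\rho')=\int fw_\rho w'_{\rho'}-\int(fw_\rho)\,r'_{\rho'}-\int(fe'_{\rho'})\,r_\rho .$$
By (4), the first term is at most $Ce^{C|A|}\beta$. By (8) and then (9), the squared $L^2(X_A\times X_{-A})$ norm of the second is at most
$$C|A|^{-2}\int_{X_A}\|fw_\rho\|_{L^2}^2\,d\sigma\le C|A|^{d-3}\|f\|_0^2 .$$
The third obeys the same bound, by (8) and the volume estimate. Thus
$$\iint_{X_A\times X_{-A}}|\mathcal B|^2\le Ce^{C|A|}\beta^2+C|A|^{d-3}\|f\|_0^2. \tag{11}$$

For an absolute constant $C_1$ fixed in §3.3, define
$$Z=\{(\rho,\rho')\in X\times X:\ |\operatorname{Re}(\rho+\rho')|\le1,\ \ \tau/C_1\le|\rho|\le C_1\tau\}.$$
On $X$ we have $|\rho|/\sqrt2\le|\operatorname{Re}\rho|\le|\rho|$. A point of $Z$ lies in $X_A\times X_{-A}$ whenever $|A-\operatorname{Re}\rho|\le1$. Integrating (11) over an annulus $|A|\asymp\tau$ therefore gives
$$\iint_Z|\mathcal B|^2\le Ce^{C\tau}\beta^2+C\tau^{2d-3}\|f\|_0^2. \tag{12}$$

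### 3.3 Passing to Fourier variables

For $\zeta\in\mathbb C^d$ and integers $j\ge0$ put
$$F_j(\zeta)=\int f(x)e^{\zeta\cdot x'}\cos jx_n\,dx .$$
Let $0\le j<l$ have the same parity, and put $m=(l+j)/2$ and $m'=(l-j)/2$. On $X^m\times X^{m'}$,
$$2\mathcal B(\rho,\rho')=F_j(\rho+\rho')-F_l(\rho+\rho'). \tag{13}$$
For $\mu\ge5$ write $\lambda_j=(\mu^2+j^2)^{1/2}$ and
$$\mathcal E_\mu=\{(j,l)\in\mathbb N_0^2:\ j\equiv l\ (\mathrm{mod}\ 2),\ \ \mu\tau/2\le\lambda_j\lambda_l\le10\mu\tau\}.$$

**Lemma 8.** *With $\zeta=a+i\xi$ and $\mu=|\xi|$,*
$$\int_{|a|\le1}\int_{|\xi|\ge5}\frac1{\tau\mu^2}\sum_{(j,l)\in\mathcal E_\mu}|F_j(\zeta)-F_l(\zeta)|^2\,d\xi\,da\le Ce^{C\tau}\beta^2+C\tau^{-2}\|f\|_0^2 .$$

*Proof.* By symmetry it suffices to sum over $j<l$. Fix such a pair, and consider
$$\Phi:X^m\times X^{m'}\to\mathbb C^d,\qquad\Phi(\rho,\rho')=\rho+\rho'.$$

*The Jacobian is small.* The Hermitian unit normals of the two hypersurfaces are $\nu=\bar\rho/|\rho|$ and $\nu'=\bar\rho'/|\rho'|$. Hence $D\Phi\,D\Phi^*=2I-\nu\nu^*-\nu'\nu'^*$. The real coarea Jacobian is the complex determinant of this matrix, so on $Z$,
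$$J\Phi=2^{d-2}\big(1-|\langle\nu,\nu'\rangle|^2\big)=2^{d-2}\frac{\operatorname{dist}(\rho,\mathbb C\rho')^2}{|\rho|^2}\le C\frac{|\rho+\rho'|^2}{\tau^2}. \tag{14}$$

*The fibres are large.* Let $|a|\le1$, $\mu\ge5$ and $(j,l)\in\mathcal E_\mu$. We claim that
$$\mathcal H^{2d-4}\big(\Phi^{-1}(\zeta)\cap Z\big)\ge c\,\tau^{2d-4}. \tag{15}$$
The projection of $\Phi^{-1}(\zeta)$ to the first factor is
$$Y_\zeta=\{\rho:\ \rho\cdot\rho=m^2,\ \ 2\zeta\cdot\rho=\zeta\cdot\zeta+jl\}.$$
Put $z=-\zeta\cdot\zeta$. Then $|z-\mu^2|\le1+2\mu\le\mu^2/2$. After a real rotation, $\zeta=(\zeta_1,\zeta_2,0,\dots,0)$. Let $\zeta^\perp=(-\zeta_2,\zeta_1,0,\dots,0)$. Direct substitution shows that $\rho_0=b_1\zeta+b_2\zeta^\perp$ lies in $Y_\zeta$ when
$$b_1=\frac{z-jl}{2z},\qquad b_2^2=-\frac{(z+j^2)(z+l^2)}{4z^2}.$$
Here $|b_2|\asymp\lambda_j\lambda_l/\mu^2$, and $|b_1|\le C|b_2|$ because $\mu^2+jl\le\lambda_j\lambda_l$. Also $|b_2z|=|\rho_0\cdot\zeta^\perp|\le|\rho_0||\zeta|$. It follows that
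$$|\rho_0|\asymp\lambda_j\lambda_l/\mu\asymp\tau,$$
with absolute constants. Fix $C_1$ so that the ball $B(\rho_0,|\rho_0|/2)$ always lies in $\{\tau/C_1\le|\rho|\le C_1\tau\}$.

If $d=2$, then $\mathcal H^0$ is counting measure and the point $\rho_0$ proves (15). Let $d\ge3$. Since $\zeta\cdot\zeta\ne0$, the set $Y_\zeta$ is the zero set of a nonconstant polynomial on an affine hyperplane, so it has pure complex dimension $d-2$. Lelong's inequality [Ch, §15] states that an analytic set of pure dimension $p$ has $\mathcal H^{2p}$ measure at least $\pi^pr^{2p}/p!$ in a ball of radius $r$ centred at one of its points. Apply it at $\rho_0$. Projection does not increase Hausdorff measure, so (15) follows.

*Conclusion.* Apply the coarea formula to $(|F_j-F_l|^2/|\zeta|^2)\circ\Phi$ on $Z$. By (13)–(15),
$$\tau^{2d-4}\int_{\substack{|a|\le1,\ \mu\ge5\\(j,l)\in\mathcal E_\mu}}\frac{|F_j-F_l|^2}{\mu^2}\,d\xi\,da\le\frac C{\tau^2}\iint_{Z\cap(X^m\times X^{m'})}|\mathcal B|^2 .$$
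Distinct pairs $(j,l)$ give distinct pairs $(m,m')$. Sum over them and use (12). ∎

### 3.4 A discrete Poincaré inequality

For $g\in L^2(0,\pi)$, with coefficients $g_m$ in the orthonormal sine basis, put
$$|g|_\mu^2=\sum_{m\ge1}\frac{|g_m|^2}{\mu^2+m^2}.$$
This norm is dual to $(\|\phi'\|_{L^2}^2+\mu^2\|\phi\|_{L^2}^2)^{1/2}$ on $H_0^1(0,\pi)$.

**Lemma 9.** *Let $\mu\ge5$ and $F_j=\int_0^\pi g(y)\cos jy\,dy$. Then, with an absolute constant,*
$$|g|_\mu^2\le\frac C{\tau\mu^2}\sum_{(j,l)\in\mathcal E_\mu}|F_j-F_l|^2+\frac C{\tau^2}\|g\|_{L^2}^2 .$$

*Proof.* This is immediate if $\mu>\tau$. Suppose $\mu\le\tau$, and put
$$\mathcal D=(\mu\tau)^{-1}\sum_{\mathcal E_\mu}|F_j-F_l|^2.$$

Let $\phi\in H^1_0(0,\pi)$ have unit norm, and expand it in cosines: $\phi=\sum_{j\ge0}\phi_j\cos jy$. Then $\sum\lambda_j^2|\phi_j|^2\le C$, so the series converges absolutely. The conditions $\phi(0)=\phi(\pi)=0$ say that the $\phi_j$ sum to zero over each parity class. In $\int g\phi=\sum\phi_jF_j$ we may therefore subtract a constant from $F_j$ on each class. By Cauchy–Schwarz, it suffices to find, for each class, a number $b$ with
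$$\sum_j\frac{|F_j-b|^2}{\lambda_j^2}\le C\frac{\mathcal D}\mu+C\frac{\|g\|_{L^2}^2}{\tau^2}. \tag{16}$$

Fix a class and split it into the blocks
$$I_0=\{j<2\mu\},\qquad I_p=\{2^p\mu\le j<2^{p+1}\mu\}\quad(p\ge1).$$
Then $\#I_p\asymp2^p\mu$, and $2^p\mu\le\lambda_j\le\sqrt5\,2^p\mu$ on $I_p$. Let $b_p$ be the mean of $F_j$ over $I_p$, and choose $J\ge0$ with $2^J\mu\le\tau<2^{J+1}\mu$.

If $p+p'\in\{J,J+1\}$, then $I_p\times I_{p'}\subset\mathcal E_\mu$, and this product has $\asymp\mu\tau$ elements. Jensen's inequality gives
$$|b_p-b_{p'}|^2\le\frac1{\#I_p}\sum_{j\in I_p}|F_j-b_{p'}|^2\le C\mathcal D. \tag{17}$$
For $0\le p\le J$, comparing both $b_p$ and $b_{p+1}$ with $b_{J-p}$ gives $|b_{p+1}-b_p|\le C\mathcal D^{1/2}$. Hence the mean of $|F_j-b_0|^2$ over $I_p$ is at most $C(1+p)^2\mathcal D$, and
$$\sum_{p\le J}\sum_{j\in I_p}\frac{|F_j-b_0|^2}{\lambda_j^2}\le C\sum_{p\ge0}\frac{(1+p)^2}{2^p\mu}\,\mathcal D\le C\frac{\mathcal D}\mu .$$

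The remaining indices exceed $\tau$. They contribute at most $C\tau^{-2}\|g\|_{L^2}^2+C\tau^{-1}|b_0|^2$. Since $\#I_J\asymp\tau$, Bessel's inequality gives $|b_J|^2\le C\tau^{-1}\|g\|_{L^2}^2$. By (17), $|b_0-b_J|^2\le C\mathcal D$. As $\tau\ge\mu$, this proves (16) with $b=b_0$. ∎

### 3.5 End of the proof

Apply Lemma 9 to $g_\zeta(x_n)=\int f(x',x_n)e^{\zeta\cdot x'}dx'$ and integrate in $\zeta$. By Lemma 8 and Plancherel's theorem, there is an $a$ with $|a|\le1$ such that
$$\int_{|\xi|\ge5}|g_{a+i\xi}|_{|\xi|}^2\,d\xi\le Ce^{C\tau}\beta^2+C\tau^{-2}\|f\|_0^2. \tag{18}$$

To recover the frequencies $|\xi|<5$, note that every $h\in L^2(\mathbb R^d)$ supported in $\{|x'|\le R\}$ satisfies
$$\int_{|\xi|<5}|\hat h|^2\le C\int_{|\xi|\ge5}\frac{|\hat h|^2}{1+|\xi|^2}. \tag{19}$$
Otherwise there is a sequence for which the left side equals $1$ and the integral on the right tends to $0$. It is bounded in $H^{-1}$ and has fixed support, so its Fourier transforms are locally bounded on $\mathbb C^d$. By Montel's theorem, a subsequence converges locally uniformly to an entire function. The limit vanishes for real $|\xi|>5$, hence identically. This contradicts the normalization.

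Apply (19) to the $m$th sine coefficient of $e^{a\cdot x'}f$, divide by $m^2$, and use $m^2(1+|\xi|^2)\ge m^2+|\xi|^2$. Summing over $m$ shows that (18) remains true with the integral taken over all of $\mathbb R^d$. That integral is comparable to $\|e^{a\cdot x'}f\|_{-1}^2$.

Finally, $\|f\|_{-1}\le C\|e^{a\cdot x'}f\|_{-1}$, by multiplication with a cut-off of $e^{-a\cdot x'}$. This proves (5). ∎

## 4. Proof of the stability estimates

*Proof of Theorem 1.* Put $\lambda=\|f\|_0/\|f\|_{-1}\ge1$. In (5), take $\tau$ to be a large constant multiple of $\lambda$ and absorb the last term. With Proposition 5 this gives
$$\|f\|_0=\lambda\|f\|_{-1}\le Ce^{C\lambda}\varepsilon^{\vartheta}\|f\|_0^{1-\vartheta}.$$
Hence $\|f\|_0\le C_0e^{C_0\lambda}\varepsilon$, which is (1). In particular $\varepsilon>0$.

Suppose $\|f\|_s\le M$. We may assume $\varepsilon<1/2$. The interpolation inequality $\|f\|_0^{s+1}\le C\|f\|_{-1}^s\|f\|_s$ gives $\|f\|_{-1}\le C\lambda^{-s-1}$. Either $C_0\lambda\ge\frac12|\log\varepsilon|$, or (1) gives $\|f\|_{-1}\le C_0\varepsilon^{1/2}$. In both cases
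$$\|f\|_{-1}\le C\omega(\varepsilon)^{s+1}.$$
Interpolation with $H^s$ gives (2). Then (3) follows from (2) with $t=0$ and the inequality
$$\|f\|_{L^\infty}\le C\|f\|_0^{1-n/(2s)}\|f\|_s^{n/(2s)}.\qquad∎$$

*Proof of the estimates in Corollary 4.* Choose $R$ with $\Omega\subset\Sigma_R$, and extend $q_j$ by zero. For $u_j\in\mathcal S(q_j)$, Alessandrini's identity reads
$$\int fu_1u_2=\big\langle(\Lambda_{q_1}-\Lambda_{q_2})u_1|_{\partial\Omega},\,u_2|_{\partial\Omega}\big\rangle.$$
Both traces vanish on $\Gamma_0$. The trace theorem and Caccioppoli's inequality give (4) with $\beta=C\varepsilon$. Since $\|f\|_{H^{-1}(\Omega)}\le\|f\|_{-1}$, estimate (5) holds with norms over $\Omega$. The preceding proof now applies, because its interpolation inequalities hold on Lipschitz domains. ∎

## 5. Sharpness

We construct pairs of real radial potentials that agree exactly in their effect on spherical harmonics of degree less than $N$.

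### 5.1 Radial potentials

Fix a closed ball $\overline B(x_0,2r_0)$ in the interior of $Q$. Use coordinates $y=(x-x_0)/r_0$, and write $r=|y|$ and $B_b=\{|y|<b\}$. Let $q$ be real, continuous, radial, supported in $\overline{B_1}$, and bounded by $1$. In these coordinates the equation is $\Delta u=Vu$, with $V=r_0^2(q-k^2)$.

For a spherical harmonic $Y_\ell$ of degree $\ell$, the separated solution that is bounded at the origin is $r^\ell g^q_\ell(r)Y_\ell$, where
$$g^q_\ell(r)=1+\int_0^r\varrho\,V(\varrho)\,g^q_\ell(\varrho)\int_{\varrho/r}^1v^{2\ell+n-3}\,dv\,d\varrho .$$
Solve this equation by iteration. In the $i$th term, $\ell$ occurs only through the factor $(v_1\cdots v_i)^{2\ell}$. The remaining integrand has total mass at most $(\|V\|_{L^\infty}r^2/2)^i/i!$, since $n\ge3$. We obtain a form of the classical transformation operator:
$$g_\ell^q(r)=\int_{[0,1]}v^{2\ell}\,d\nu_r^q(v),\qquad \|\nu^q_r-\delta_1\|_{TV}\le e^{\|V\|_{L^\infty}r^2/2}-1 .$$
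Here $\delta_1$ is the unit mass at $1$, and the signed measure $\nu_r^q$ does not depend on $\ell$. The series also shows that $g^q_\ell$ depends continuously on $q$ in the uniform norm.

Put $b=s+n/2$ and $\gamma=2^{-b}/12$. Fix $r_0$ so small that $\|\nu_r^q-\delta_1\|_{TV}\le\gamma$ for $r\le2$. In particular, $\frac12\le g^q_\ell\le\frac32$ on $[0,2]$.

Define
$$W_\ell=W_\ell^{q_1,q_2}=r^{2\ell}g_\ell^{q_1}g_\ell^{q_2}.$$
For finite real sums $w=\sum c_\ell W_\ell$ and $p(r)=\sum c_\ell r^{2\ell}$, we have $w(r)=\iint p(rvv')\,d\nu_r^{q_1}(v)\,d\nu_r^{q_2}(v')$. Therefore
$$|w(r)-p(r)|\le3\gamma\max_{[0,r]}|p|. \tag{20}$$

Since $0\in\mathcal A_{M/2}$, a Neumann series shows that $q\in\mathcal A_M$ whenever $\|q\|_{L^\infty}$ is small enough. All potentials below will be this small.

**Lemma 10.** *Suppose that*
$$\int(q_1-q_2)\,W^{q_1,q_2}_\ell\,dy=0\qquad(0\le\ell<N). \tag{21}$$
*Then, for all compactly supported $g,h\in H^{3/2}(\partial\Sigma)$,*
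$$\Big|\int_{\partial\Sigma}h\,(\Lambda_{q_1}-\Lambda_{q_2})g\Big|\le C4^{-N}\|P_0g\|_{L^2(Q)}\|P_0h\|_{L^2(Q)}.$$
*In particular $\varepsilon\le C4^{-N}$, and $\varepsilon_*\le C4^{-N}$ in the geometry of* [CM].

*Proof.* Let $u_j$ solve the equation with potential $q_j$ in $B_2$. Expand in real orthonormal spherical harmonics:
$$u_j=\sum_{\ell,i}c^j_{\ell i}\,r^\ell g_\ell^{q_j}Y_{\ell i}.$$
Then $\|u_j\|^2_{L^2(B_2)}\ge c\sum|c^j_{\ell i}|^24^\ell/(2\ell+n)$. By orthogonality and (21),
$$\Big|\int(q_1-q_2)u_1u_2\Big|\le C\sum_{\ell\ge N,\,i}\frac{|c^1_{\ell i}c^2_{\ell i}|}{2\ell+n}\le C4^{-N}\|u_1\|_{L^2(B_2)}\|u_2\|_{L^2(B_2)}. \tag{22}$$
By Green's formula, the boundary integral in the lemma equals $\int(q_1-q_2)P_{q_1}g\,P_{q_2}h$. The identity $P_qg=P_0g-\mathcal R_q(qP_0g)$ gives $\|P_qg\|_{L^2(Q)}\le C\|P_0g\|_{L^2(Q)}$. Now apply (22). ∎

It remains to construct, for each $N\ge1$, small potentials satisfying (21) and $\|q_1-q_2\|_Y\ge cN^{-\alpha}$. Theorem 2 then follows on taking the least $N$ with $C4^{-N}\le\delta$. Below, $\kappa>0$ is a small constant independent of $N$.

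### 5.2 The Sobolev norms

We use the parametrization of sign patterns familiar from the Hobby–Rice theorem [HR]. Let $e=(e_0,\dots,e_N)\in S^N$. Split $[0,1]$ into consecutive intervals of lengths $e_i^2$, and take the step function equal to $\operatorname{sgn}e_i$ on the $i$th interval. For $1\le i\le2N$, let $c_i(e)$ be its mean over $[\frac{i-1}{2N},\frac i{2N}]$.

Each $c_i$ is continuous, odd, and bounded by $1$. The step function has at most $N$ jumps, so at least $N$ of the $c_i(e)$ equal $\pm1$.

Fix a nonzero real $\psi\in C_c^\infty(0,1)$ and put
$$q_e(y)=\kappa N^{-s}\sum_{i=1}^{2N}c_i(e)\,\psi\big(4N(|y|-\tfrac12)-i+1\big).$$
The summands have disjoint supports in $\frac12<|y|<1$. Hence $\|q_e\|_{L^\infty}\le C\kappa$, and $\|q_e\|_j\asymp\kappa N^{j-s}$ for every integer $j\ge0$. The lower bound here comes from the $j$th radial derivative.

Interpolation gives $\|q_e\|_{H^s(\mathbb R^n)}\le C\kappa$. Choose an integer $j>t$, and interpolate $H^j$ between $H^t$ and $H^{j+1}$. This gives $\|q_e\|_t\ge c\kappa N^{t-s}$.

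The map
$$S^N\to\mathbb R^N,\qquad e\mapsto\Big(\int q_e\,W_\ell^{q_e,-q_e}\,dy\Big)_{0\le\ell<N}$$
is continuous. It is odd, because $W_\ell$ is symmetric in the two potentials. By the Borsuk–Ulam theorem it has a zero $e$. The pair $q_1=q_e$, $q_2=-q_e$ has the required properties.

### 5.3 The uniform norm

Let $s>n/2$. Let $H$ be the Hilbert space of real functions in $H^s(\mathbb R^n)$ supported in $\overline{B_1}$. The set
$$\mathcal K=\{q\in H:\ q\text{ radial},\ \|q\|_H\le\kappa\}$$
is convex and compact in $C(\overline{B_1})$. For $q\in\mathcal K$ put
$$H_q=\Big\{\phi\in H:\int\phi\,W_\ell^{q,0}\,dy=0\ \text{ for }0\le\ell<N\Big\}.$$
Let $z_q\in H_q$ represent the functional $\phi\mapsto\phi(0)$ on $H_q$. By rotation invariance, $z_q$ is radial.

The $N$ constraints are linearly independent, because the $W_\ell$ vanish to different orders at the origin. They also depend continuously on $q$. Hence $q\mapsto z_q$ is continuous from the uniform norm to $H$. We claim that
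$$\|z_q\|_H\ge cN^{n/2-s}\qquad(q\in\mathcal K). \tag{23}$$

Write $\|z_q\|_H=\eta N^{n/2-s}$. We may assume $\eta\le1$. There is a real sum $w=\sum_{\ell<N}c_\ell W^{q,0}_\ell$ such that $\phi(0)-\int w\phi=(\phi,z_q)_H$ on all of $H$. Thus
$$\Big|\phi(0)-\int w\phi\Big|\le\eta N^{n/2-s}\|\phi\|_H\qquad(\phi\in H). \tag{24}$$
Fix $0\le\psi\in C_c^\infty(B_1)$ with $\int\psi=1$ and $\psi(0)>0$.

We first show that
$$|w|\le C_2N^n\quad\text{on }B_{1/2}. \tag{25}$$
Let $p=\sum c_\ell r^{2\ell}$, which we may assume is nonzero. Let $r_*\in[0,1)$ maximize $(1-r)^b|p(r)|$ on $[0,1]$, and put $\varrho=1-r_*$. Since $p$ is even,
$$|p(r)|\le2^b|p(r_*)|\qquad\text{for }|r|\le r_*+\varrho/2.$$
Bernstein's inequality for polynomials of degree at most $2N$ then gives
$$|p'(r)|\le2^{b+3}N\varrho^{-1}|p(r_*)|\qquad\text{for }|r|\le r_*+\varrho/4 .$$
Put $h=2^{-b-5}\varrho/N$ and choose $y_*$ with $|y_*|=r_*$. By the last two bounds, (20), and the choice of $\gamma$, we have $|w-p(r_*)|\le\frac12|p(r_*)|$ on $B(y_*,h)\subset B_1$.

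Test (24) with $\phi=h^{-n}\psi((y-y_*)/h)$. Since $n\le b$, this gives
$$\tfrac12|p(r_*)|\le Ch^{-n}+CN^{n/2-s}h^{-n/2-s}\le CN^n\varrho^{-b}.$$
So $(1-r)^b|p(r)|\le CN^n$ on $[0,1]$, and (25) follows from (20).

Next test (24) with $\phi(y)=\psi(LNy)$, where $L\ge2$. By (25),
$$\psi(0)\le C_2L^{-n}+C\eta L^{s-n/2}.$$
Fixing $L$ large gives $\eta\ge c$. This proves (23).

The map $q\mapsto\kappa z_q/\|z_q\|_H$ is therefore a continuous map of $\mathcal K$ into itself. By Schauder's theorem it has a fixed point $q$. Then $q\in H_q$, which is (21) for the pair $(q,0)$. Moreover,
$$q(0)=(q,z_q)_H=\kappa\|z_q\|_H\ge c\kappa N^{-(s-n/2)}.$$
This completes the proof of Theorem 2. ∎

For the optimality statement in Corollary 4, take $k=0$ and place the same examples in a ball inside $\Omega$. For small potentials, solutions satisfy $\|u\|_{L^2(\Omega)}\le C\|u\|_{H^{1/2}(\partial\Omega)}$. Then (22) and Alessandrini's identity bound the full Dirichlet-to-Neumann difference by $C4^{-N}$. ∎
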